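# Log-Gamma directed polymer with several fixed endpoints: the joint law beyond the Airy scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free energies of $p$ log-Gamma directed polymers of length $t$, with a common origin and different fixed endpoints, in the same environment. Each has GUE Tracy-Widom fluctuations, as predicted by Thiery and Le Doussal and proved by Barraquand, Corwin and Dimitrov. Endpoints within $O(t^{2/3})$ of each other are coupled through the Airy$_2$ process. We treat all larger separations, up to macroscopically different angles. We prove that the joint density equals the product of its marginals plus an explicit sum of pair interactions, with an error of smaller order both in total variation and locally uniformly. The strength of each interaction is the trigamma function of the distance between the two saddle points, divided by the two fluctuation scales. This gives the exact asymptotic distance to independence. The proof combines a finite-size covariance identity for stationary polymers, a linear response estimate and total positivity.

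## 1. Introduction

The log-Gamma polymer of Seppäläinen [2] is an exactly solvable lattice model of the Kardar-Parisi-Zhang (KPZ) class at finite temperature. The law of its partition function at one endpoint has been obtained along two routes.

One route is the geometric RSK correspondence [3]. It led to a Fredholm determinant and to Tracy-Widom fluctuations on the diagonal [4, 5]. The other is the replica Bethe Ansatz, with which Thiery and Le Doussal [1] predicted the Tracy-Widom limit at every angle. They expressed its constants through a saddle point $k_\varphi$ that depends on the angle $\varphi$. Their prediction was proved in [6].

For several endpoints, the known limit theorems concern separations of order $t^{2/3}$, where the Airy line ensemble [7] and the directed landscape [8] appear. At larger separations these limits can only express that the free energies become independent. They do not give the size or the form of the remaining dependence. An exact two-point Laplace transform exists [9], but the convergence of its series is hard to control in the large time limit.

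The present paper determines this dependence for any number of endpoints. Let $\rho$ be the joint density of the rescaled free energies at $x_1,\dots,x_p$, let $\rho_i$ be its marginals, and let $f$ be the Tracy-Widom density. We prove that, as $u=t^{-2/3}\min|x_i-x_j|\to\infty$,

$$
\rho(s)=\prod_i\rho_i(s_i)+\sum_{i<j}\frac{\psi'(|k_i-k_j|)}{\sigma_i\sigma_j}\,\partial_i\partial_j\prod_l f(s_l)+o(u^{-2}). \tag{1}
$$

Here $k_i$ and $\sigma_i$ are the saddle point and the fluctuation scale at $x_i$, and $\psi'$ is the trigamma function. The sum is of order $u^{-2}$. The error is in $L^1(\mathbb R^p)$ and uniform on compact sets, and $u$ may grow at any speed. For fixed distinct angles, (1) is the first correction, of order $t^{-2/3}$, to independent Tracy-Widom fluctuations.

The mechanism is that polymers with different angles only share the disorder near their origin. This disorder shifts each free energy by a small amount, and the covariance of two such shifts can be computed exactly.

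The paper is organized as follows. Section 2 defines the model and Section 3 introduces its stationary solutions. In Section 4 we derive the exact covariance identity. Section 5 computes the response to the disorder near the origin. In Section 6 we obtain (1), first for smooth observables and then for densities. Section 7 compares with earlier results and Section 8 concludes. The Appendices contain the proofs of the technical estimates.

## 2. Model

### 2.1 Definitions

The sites $v=(i,j)\in\mathbb Z^2$ carry independent weights $w_v$ with the inverse-Gamma density $w^{-1-\gamma}e^{-1/w}/\Gamma(\gamma)$, where $\gamma=2a>0$. The partition function $Z(y\to z)$ is the sum, over up-right paths from $y$ to $z$, of the product of the weights along the path. We write $Z^-(y\to z)=Z(y\to z)/w_z$.

As in [1], we use the coordinates $t=i+j-2$ and $x=(i-j)/2$. The origin is $o=(1,1)$, and $Z_t(x)$ is the partition function from $o$ to $(x,t)$. We denote by $L_r$ the sites of the quadrant $i,j\ge1$ at time $r$, and by $\Lambda_r$ those at earlier times. On $L_r$, "above" means larger $j$. The disorder average is $\mathbb E$, and $\|\cdot\|_q$ is the $L^q$ norm.

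### 2.2 One endpoint

Let $\psi=\Gamma'/\Gamma$. For $|\varphi|<\frac12$, the saddle point $k=k_\varphi\in(-a,a)$ and the constants of [1] are defined by

$$
\begin{aligned}
&(\tfrac12+\varphi)\,\psi'(a-k)=(\tfrac12-\varphi)\,\psi'(a+k),\\
&c_\varphi=(\tfrac12+\varphi)\,\psi(a-k)+(\tfrac12-\varphi)\,\psi(a+k),\\
&\sigma^3=-\tfrac t2\big[(\tfrac12+\varphi)\,\psi''(a-k)+(\tfrac12-\varphi)\,\psi''(a+k)\big].
\end{aligned} \tag{2}
$$

The function $k_\varphi$ is smooth, with strictly negative derivative. We set

$$
X=\frac{\ln Z_t(x)+tc_\varphi}{\sigma},\qquad \varphi=x/t .
$$

By [6, Theorem 1.2], $X$ converges in law to the GUE Tracy-Widom distribution $F_2$ along any sequence with $t\to\infty$ and $|\varphi|\le\varphi_*<\frac12$. The density $f=F_2'$ is smooth and positive. We write $g=-f'/f$.

### 2.3 Several endpoints

Fix $\gamma$, $p\ge2$ and $\varphi_*<\frac12$. Take distinct endpoints $x_1,\dots,x_p$ at time $t$, with $|x_i|\le\varphi_*t$. Let $X_i,k_i,\sigma_i$ be the corresponding quantities, and define

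$$
u=\frac{\min_{i<j}|x_i-x_j|}{t^{2/3}},\qquad d=\min_{i<j}|k_i-k_j|,\qquad \varepsilon_{ij}=\frac{\psi'(|k_i-k_j|)}{\sigma_i\sigma_j},\qquad \varepsilon=\max_{i<j}\varepsilon_{ij}. \tag{3}
$$

Then $d\asymp ut^{-1/3}$ and $\varepsilon\asymp u^{-2}$. All limits below are taken as $u\to\infty$, which forces $t\to\infty$, and are uniform in $t$ and in the endpoints. Constants may depend on $\gamma,p,\varphi_*$, on the index $q$ and on the test functions.

A density $\rho$ is totally positive (MTP$_2$) if $\rho(s)\rho(s')\le\rho(s\vee s')\rho(s\wedge s')$, where $\vee$ and $\wedge$ act coordinatewise.

**Lemma 1** (Appendix A). *The density of $(X_1,\dots,X_p)$ and all its marginals are positive, continuous, log-concave and MTP$_2$.*

If log-concave densities converge weakly to a continuous density, they converge uniformly, even after multiplication by $e^{c|s|}$ for some $c>0$ [10, Proposition 2]. Hence $\rho_i\to f$ uniformly, $f$ is log-concave, and

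$$
\|X\|_q\le C_q\qquad\text{for all } q<\infty,\ t\ge1,\ |\varphi|\le\varphi_*. \tag{4}
$$

## 3. Stationary solutions

### 3.1 Ordering of paths

A nonnegative profile $Y$ on a down-right path is extended to earlier sites by

$$
Y(v)=w_v\big(Y(v+e_1)+Y(v+e_2)\big).
$$

It defines a quenched path measure $Q$, with step probabilities $w_vY(v+e)/Y(v)$. The polymer with fixed endpoint $z$ corresponds to $Y=Z(\cdot\to z)$.

Let $y$ lie below $y'$ on a time line, and $z$ below $z'$ on a later one. Exchanging the tails of crossing paths gives

$$
Z(y\to z)Z(y'\to z')\ge Z(y\to z')Z(y'\to z).
$$

This has two standard consequences.

- **(O1)** The position of a path at a given time increases stochastically when its starting point or its endpoint is raised.
- **(O2)** If $\tilde Y(y')Y(y)\ge\tilde Y(y)Y(y')$ whenever $y$ is below $y'$ on some time line, the same holds on all earlier lines.

### 3.2 Burke property

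We allow $w_{i,j}$ to have parameter $\alpha_i+\beta_j$. The homogeneous model is $\alpha_i=\beta_j=a$. Set

$$
U_v=\frac{Y(v)}{Y(v+e_1)},\qquad V_v=\frac{Y(v)}{Y(v+e_2)},\qquad \frac1{\check w_v}=\frac1{U_{v+e_2}}+\frac1{V_{v+e_1}} .
$$

The recursion for $Y$ gives

$$
\frac1{w_v}=\frac1{U_v}+\frac1{V_v},\qquad \check w_vV_v=w_vV_{v+e_1}. \tag{5}
$$

Let $-\beta_j<k<\alpha_i$. We call $Y$ *$k$-stationary* on a down-right path if the ratios $U$ and $V$ on its edges are independent inverse-Gamma variables with parameters $\alpha_i-k$ and $\beta_j+k$, independent of the weights behind the path.

The Burke property [2, Theorem 3.3] states that $Y$ is then $k$-stationary on every earlier down-right path. Moreover, the dual weights $\check w_v$ between the two paths are independent, have the laws of the $w_v$, and are independent of the ratios on the earlier path. The proof proceeds one site at a time by the beta-gamma algebra, and applies to any $\alpha_i,\beta_j$.

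We write $Y^k$ for a $k$-stationary solution of the homogeneous model, and identify $L_r$ with the staircase between $L_r$ and $L_{r+1}$. Going up along $L_r$, $\ln Y^k$ is a random walk. Its steps increase stochastically with $k$ and have mean $\psi(a+k)-\psi(a-k)$.

### 3.3 Wandering

The *characteristic* $\mathcal C_k$ is the ray $x=\varphi t$ with $k_\varphi=k$. Consider either a $k$-stationary polymer from $o$, or a polymer from $o$ to a fixed endpoint on $\mathcal C_k$. Let $\xi_r$ be its displacement above $\mathcal C_k$ at time $r$.

**Lemma 2** (Appendix B). *The following bounds hold uniformly for $k$ in a compact subset of $(-a,a)$.*

*(a) $\mathbb E\,Q(|\xi_r|\ge h)\le Ce^{-ch^3/r^2}$.*

*(b) $\mathbb E\,Q(|\xi_r|>\delta r\text{ for some }r\ge R)\le Ce^{-c\delta^3R}$ for $0<\delta\le1$.*

*(c) If $z\in L_r$ is at distance $h$ from $\mathcal C_k$, the centered variable $\ln(Y^k(o)/Y^k(z))$ has $L^q$ norm at most $C_q(r^{1/3}+h^{1/2})$.*

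By translation invariance the lemma also applies to other starting points.

## 4. An exact covariance formula

We now build two stationary polymers in a common environment whose covariance is known at every size.

Fix $-a<k<k'<a$ and $m,n\ge0$. The first $m$ columns and $n$ rows have $\alpha_i=\beta_j=a$. We add a column and a row with

$$
\alpha_{m+1}=k',\qquad \beta_{n+1}=-k .
$$

We also place independent weights of parameter $a+k$ at $(m+2,j)$ for $j\le n$, and of parameter $a-k'$ at $(i,n+2)$ for $i\le m$. The sites $z=(m+2,n+1)$ and $z'=(m+1,n+2)$ have weight $1$. Define

$$
Y=Z(\cdot\to z),\qquad Y'=Z(\cdot\to z'),\qquad A=\ln Y(o),\qquad A'=\ln Y'(o).
$$

On the north-east boundary of the rectangle from $o$ to $z$, the ratios of $Y$ are the weights themselves. Their parameters show that $Y$ is $k$-stationary. Likewise $Y'$ is $k'$-stationary.

Let $V'$ and $\check w$ be the vertical ratios and dual weights of $Y'$, and put $b_j=V'_{(1,j)}$. Then

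$$
A'=\sum_{j\le n+1}\ln b_j+\sum_{i\le m}\ln w_{i,n+2}, \tag{6}
$$

and the last sum is independent of $A$.

To express $A$ in terms of the $b_j$, we use the bidiagonal matrices of Noumi and Yamada [11]. For a column $w$ of height $n+1$, let $T(w)$ have diagonal entries $1/w_j$ and superdiagonal entries $-1$. Then $T(w)^{-1}_{jl}=w_j\cdots w_l$ for $j\le l$. The relations (5) and the definition of $\check w$ give, entry by entry,

$$
T(V'_{i+1,\cdot})\,T(w_{i,\cdot})=T(\check w_{i,\cdot})\,T(V'_{i,\cdot}),\qquad i\le m .
$$

Since $V'_{m+1,\cdot}=w_{m+1,\cdot}$, iteration yields

$$
T(w_{1,\cdot})^{-1}\cdots T(w_{m+1,\cdot})^{-1}=T(b)^{-1}T(\check w_{1,\cdot})^{-1}\cdots T(\check w_{m,\cdot})^{-1}.
$$

The first row of the left side lists the partition functions $Z(o\to(m+1,j))$. So $A$ is unchanged when the first $m+1$ columns are replaced by $b,\check w_{1,\cdot},\dots,\check w_{m,\cdot}$. By the Burke property the new weights are independent. The column of parameter $k'$ has moved to the first position, where its entries are the $b_j$.

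Now let this first column have a variable parameter $\alpha>k$. The polymer to $z$ remains $k$-stationary, so

$$
\mathbb E_\alpha A=-\psi(\alpha-k)-m\,\psi(a-k)-n\,\psi(a+k).
$$

Differentiating the density of the $b_j$ gives $\partial_\alpha\mathbb E_\alpha A=-\mathrm{Cov}(A,\sum_j\ln b_j)$, as in the variance computations of [2, 12]. Setting $\alpha=k'$ and using (6), we obtain

$$
\mathrm{Cov}(A,A')=\psi'(k'-k)\qquad\text{for all } m,n\ge0 . \tag{7}
$$

## 5. Response to the disorder near the origin

### 5.1 Scales

Two polymers whose parameters differ by $d$ separate after a time of order $d^{-3}$. We therefore set

$$
\ell=\ln u,\qquad R=\lceil\ell^6d^{-3}\rceil,\qquad S=\lceil\sqrt{Rt}\,\rceil,\qquad \eta=(R/t)^{1/3}\asymp\ell^2/u .
$$

A quantity is *negligible* if it is $O(u^{-K})$ for every $K$. For example, $e^{-c\ell^3}$ is negligible.

Let $\omega$ denote the weights in $\Lambda_R$. For a stationary profile $Y^k$ on $L_R$, independent of $\omega$, define

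$$
\Phi=\ln\sum_{y\in L_R}Z^-(o\to y)\,Y^k(y),\qquad M_k(\omega)=\mathbb E[\Phi\mid\omega]-\mathbb E\Phi . \tag{8}
$$

This is the mean shift of the free energy produced by $\omega$ in the direction $\mathcal C_k$. It does not depend on the normalization of $Y^k$.

### 5.2 Resampling unvisited sites

Let $A$ be the logarithm of a partition function and $O$ a set of sites. Let $A^\sharp$ be obtained by resampling the weights outside $O$, and put $\beta=\mathbb E\,Q(\text{the path leaves }O)$. The paths that stay in $O$ contribute equally to both partition functions, so

$$
A-A^\sharp=\ln\big(1-Q^\sharp(\text{leaves }O)\big)-\ln\big(1-Q(\text{leaves }O)\big).
$$

Both quenched probabilities are at most $\frac12$, except on an event of probability at most $4\beta$. Applying Hölder's inequality on that event gives

$$
\|A-A^\sharp\|_q\le C_q\,\beta^{1/(2q)}\big(1+\|A-\mathbb EA\|_{2q}\big). \tag{9}
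$$

### 5.3 Covariance of two shifts

Let $k<k'$ be two of the $k_i$, with $D=k'-k\ge d$ and $\bar k=(k+k')/2$. In the model of Section 4 take $m+n=t$, with the corner $v_0=(m+1,n+1)$ as close as possible to $\mathcal C_{\bar k}$. For large $u$, the rectangle $\mathcal R=[1,m]\times[1,n]$ contains $\Lambda_R$.

By the Burke property, each of the two paths behaves as a homogeneous stationary polymer until it leaves $\mathcal R$. In particular,

$$
\mathbb E[A\mid\omega]-\mathbb EA=M_k,\qquad \mathbb E[A'\mid\omega]-\mathbb EA'=M_{k'} .
$$

Let $O$ consist of $\Lambda_R$, the sites of $\mathcal R$ strictly below $\mathcal C_{\bar k}$, the sites of columns $m+1,m+2$ with $j\le n$, and $z$. Define $O'$ in the same way with rows and columns exchanged and "below" replaced by "above". Then $O\cap O'=\Lambda_R$.

The path to $z$ can leave $O$ in two ways. It can reach $\mathcal C_{\bar k}$ inside $\mathcal R\setminus\Lambda_R$, which is bounded by Lemma 2(b). Or it can reach row $n+1$ before $z$, which is bounded by (B.3). Therefore

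$$
\beta\le Ce^{-cD^3R}\le Ce^{-c\ell^6(D/d)^3}.
$$

Next, $A=\ln(Y(o)/Y(v_0))+\ln w_{v_0}$, where $w_{v_0}$ has parameter $D$. Lemma 2(c) gives

$$
\|A-\mathbb EA\|_4\le C\big(t^{1/3}+(Dt)^{1/2}+D^{-1}\big)\le Cd^{-1}u^{3/2}(D/d)^{1/2}.
$$

The same two bounds hold for $A'$.

We resample independently outside $O$ for $A$, and outside $O'$ for $A'$. By (9), this changes their covariance by $d^{-2}$ times a negligible quantity. The resampled variables are independent given $\omega$, so their covariance is $\mathbb E[M_kM_{k'}]$. Comparing with (7), for every $K$,

$$
\mathbb E[M_kM_{k'}]=\psi'(k'-k)+O(d^{-2}u^{-K}). \tag{10}
$$

### 5.4 Linear response

Let $v$ be one of the endpoints, with parameter $k$ and rescaled free energy $X$. Resample the weights in $\Lambda_r$, and let $\Delta_r$ be the original value of $\ln Z(o\to v)$ minus the new one. Let $\Delta^{\rm st}_{r,r'}$ be the same difference for $\ln Y^k(o)$, where $Y^k$ is started on $L_{r'}$ from a profile independent of all the weights.

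**Lemma 3** (Appendix C). *If $r\ge R$ and $\ell^9r\le r'\le t/2$, then*

$$
\|\Delta_r\|_q+\|\Delta^{\rm st}_{r,r'}\|_q\le C_q\,\ell\,r^{1/3},\qquad \|\Delta_r-\Delta^{\rm st}_{r,r'}\|_2\le C\ell\,r^{1/3}(r/r')^{1/9}.
$$

Let $X'$ and $X''$ be obtained from $X$ by independent resamplings in $\Lambda_R$ and $\Lambda_S$. Lemma 3, with $(r,r')=(R,S)$ and $(S,\lfloor t/2\rfloor)$, gives

$$
\|X-X'\|_q\le C\ell\eta,\qquad \|X'-X''\|_4\le C\ell\eta^{1/2},\qquad \sigma^{-1}\|\Delta_R-\Delta^{\rm st}_{R,S}\|_2\le C\ell\eta^{7/6}.
$$

Let $\chi$ have bounded first and second derivatives. Taylor's formula then yields

$$
\big\|\chi(X)-\chi(X')-\sigma^{-1}\chi'(X'')\,\Delta^{\rm st}_{R,S}\big\|_2\le C\ell^2\eta^{7/6}.
$$

We now condition on $\omega$. The variable $X'$ is independent of $\omega$. The variable $X''$ is independent of the pair $(\omega,\Delta^{\rm st}_{R,S})$, since it uses none of the original weights of $\Lambda_S$. Finally, $\mathbb E[\Delta^{\rm st}_{R,S}\mid\omega]=M_k$. Hence $\zeta=\mathbb E[\chi(X)\mid\omega]-\mathbb E\chi(X)$ satisfies

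$$
\|\zeta\|_q\le C\ell\eta,\qquad \Big\|\zeta-\frac{\mathbb E\chi'(X)}{\sigma}\,M_k\Big\|_2\le C\ell^2\eta^{7/6}. \tag{11}
$$

## 6. Joint distribution

### 6.1 Smooth observables

Let $\chi_1,\dots,\chi_p$ have bounded first and second derivatives. Let $O_i$ be the union of $\Lambda_R$ and the sites at times $r\ge R$ within distance $c\,d\,r$ of $\mathcal C_{k_i}$. For small $c$, these sets are disjoint outside $\Lambda_R$.

For each $i$, we resample the weights outside $O_i$ independently. By Lemma 2(b), (4) and (9), each $X_i$ changes by an amount that is negligible in every $L^q$. The new variables are independent given $\omega$, so

$$
\mathbb E\prod_i\chi_i(X_i)=\mathbb E\prod_i\big(\mathbb E\chi_i(X_i)+\zeta_i\big)+\text{negligible}.
$$

We expand the product. Terms with one factor $\zeta_i$ have mean zero. Terms with at least three are $O(\ell^3\eta^3)$. For the terms with two, (10) and (11) give

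$$
\mathbb E[\zeta_i\zeta_j]=\varepsilon_{ij}\,\mathbb E\chi_i'(X_i)\,\mathbb E\chi_j'(X_j)+O(\ell^3\eta^{13/6}).
$$

Since $\eta\asymp\ell^2/u$ and $\varepsilon\asymp u^{-2}$, we arrive at

$$
\mathbb E\prod_i\chi_i(X_i)-\prod_i\mathbb E\chi_i(X_i)=\sum_{i<j}\varepsilon_{ij}\,\mathbb E\chi_i'(X_i)\,\mathbb E\chi_j'(X_j)\prod_{l\ne i,j}\mathbb E\chi_l(X_l)+O(\varepsilon u^{-1/7}). \tag{12}
$$

### 6.2 Densities

The estimate (12) does not control densities, because its constants depend on the derivatives of the test functions. Total positivity supplies the missing regularity through the following observation.

**(M)** *Let $\phi_n$ be functions on $\mathbb R^m$, all increasing or all decreasing in the coordinatewise order. Let $\pi_n\to\pi$ locally uniformly, with $\pi$ positive and continuous. Suppose that $\int H\phi_n\pi_n\to\int H\phi\pi$ for every product $H$ of smooth bump functions, with $\phi$ continuous. Then $\phi_n\to\phi$ locally uniformly.*

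Indeed, $\phi_n(z)$ lies between its weighted averages over two small cubes, one above and one below $z$. By compactness, finitely many cubes suffice for all $z$ in a bounded set.

It suffices to argue along a sequence with $u\to\infty$ on which $\varepsilon_{ij}/\varepsilon\to c_{ij}$. By (12), the $X_i$ converge jointly to independent Tracy-Widom variables. By Lemma 1, $\rho$ and all its marginals then converge uniformly to products of $f$.

Write $s=(z,y)$ with $z\in\mathbb R^{p-1}$ and $y=s_p$. Let $\bar\rho$ be the density of the first $p-1$ variables, and $\pi_y(z)=\rho(z,y)/\rho_p(y)$ their conditional density. Set

$$
\mathbf f(z)=\prod_{i<p}f(z_i),\qquad G(z)=\sum_{i<p}c_{ip}\,g(z_i),\qquad \langle H\rangle=\int HG\,\mathbf f .
$$

Let $\mathcal T$ be the class of smooth functions on $\mathbb R$ with compactly supported derivative. For a product $H(z)$ of functions in $\mathcal T$, define

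$$
m_H(y)=\varepsilon^{-1}\int H\,(\pi_y-\bar\rho).
$$

Integration by parts gives $\int\chi'f=\int\chi gf$. Hence (12) implies, for every $\chi\in\mathcal T$,

$$
\int\chi\,m_H\,\rho_p\to\langle H\rangle\int\chi\,gf . \tag{13}
$$

If $H$ is increasing, then $m_H$ is increasing by total positivity [13], and (M) applies to it. Each function in $\mathcal T$ is a difference of two nonnegative increasing functions in $\mathcal T$. So for every such product $H$, locally uniformly in $y$,

$$
m_H(y)\to\langle H\rangle g(y),\qquad \int_y^\infty m_H\rho_p=-\int_{-\infty}^y m_H\rho_p\to\langle H\rangle f(y). \tag{14}
$$

The second limit follows from the first and from (13) with $\chi$ a smooth step.

Now let $y=y_n$ converge, and introduce

$$
\phi^\pm(z)=\varepsilon^{-1}\int_{\pm(y'-y)>0}\Big(\frac{\pi_{y'}(z)}{\pi_y(z)}-1\Big)\rho_p(y')\,dy' .
$$

By total positivity, $\phi^+$ is increasing in $z$ and $\phi^-$ is decreasing. Furthermore,

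$$
\int H\phi^\pm\pi_y=\int_{\pm(y'-y)>0}\big(m_H(y')-m_H(y)\big)\rho_p(y')\,dy'.
$$

The right side converges by (14), and $\pi_y\to\mathbf f$. A second use of (M) gives, locally uniformly,

$$
\phi^+\to G\,\big[f(y)-g(y)(1-F_2(y))\big],\qquad \phi^-\to G\,\big[-f(y)-g(y)F_2(y)\big].
$$

Adding the two limits, we find $\varepsilon^{-1}(\bar\rho/\pi_y-1)\to-G\,g(y)$. Equivalently,

$$
\varepsilon^{-1}\big(\rho(z,y)-\bar\rho(z)\rho_p(y)\big)\to G(z)\,g(y)\,\mathbf f(z)f(y)
$$

locally uniformly. We apply this to $(X_1,\dots,X_j)$ for $j=2,\dots,p$ and sum the resulting telescoping series. This proves (1) on compact sets.

Appendix D shows that the measures $\varepsilon^{-1}|\rho-\prod_i\rho_i|\,ds$ are tight. The convergence therefore also holds in $L^1$, and we have proved our main result.

**Theorem.** *Fix $\gamma>0$, $p\ge2$ and $\varphi_*<\frac12$. With the notation (2) and (3), the joint density of the rescaled free energies is*

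$$
\rho(s)=\prod_{i}\rho_i(s_i)+\sum_{i<j}\frac{\psi'(|k_i-k_j|)}{\sigma_i\sigma_j}\,f'(s_i)f'(s_j)\prod_{l\ne i,j}f(s_l)+\varepsilon\,\mathcal E(s). \tag{15}
$$

*As $u\to\infty$, the remainder $\mathcal E$ tends to zero in $L^1(\mathbb R^p)$ and uniformly on compact sets. The convergence is uniform over $t$ and over all endpoints with $|x_i|\le\varphi_*t$.*

### 6.3 Consequences

**Distribution function.** Integrating (15) gives, uniformly in $s\in\mathbb R^p$,

$$
\mathbb P(X_i\le s_i\ \forall i)-\prod_i\mathbb P(X_i\le s_i)=\sum_{i<j}\varepsilon_{ij}f(s_i)f(s_j)\prod_{l\ne i,j}F_2(s_l)+o(\varepsilon). \tag{16}
$$

More generally, (15) can be integrated against any bounded observable. This includes the joint Laplace transform of the partition functions, which is the multi-point version of the generating function of [1].

**Distance to independence.** The total variation distance between the joint law and the product of its marginals is of exact order $u^{-2}$. Since $f$ is unimodal, $\int|f'|=2\max f$. For two endpoints this gives

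$$
d_{\rm TV}=2(\max f)^2\,\frac{\psi'(|k_1-k_2|)}{\sigma_1\sigma_2}\,(1+o(1)).
$$

**Covariance.** Taking linear functions in (12),

$$
\mathrm{Cov}\big(\ln Z_t(x_1),\ln Z_t(x_2)\big)=\psi'(|k_1-k_2|)\,\big(1+O(u^{-1/7})\big). \tag{17}
$$

At fixed distinct angles the covariance thus has a finite nonzero limit, although each variance grows like $t^{2/3}$.

## 7. Comparison with other results

**The Airy$_2$ process.** Differentiating (2) gives $t\,c_\varphi''=2\sigma^3(\partial_\varphi k_\varphi)^2$. For nearby angles, $\tau=\sigma|k_1-k_2|$ is therefore the separation in the units in which the Airy parabola is $\tau^2$. Since $\psi'(d)\sim d^{-2}$, we get $\varepsilon_{12}\sim\tau^{-2}$.

Formula (16) then reproduces the leading term $f(s_1)f(s_2)\tau^{-2}$ of the large-distance expansion for the Airy$_2$ process [14, 15, 16], which is known to higher orders [17]. These works are the closest precedents for the form of our result. They concern the two-point distribution function of the limiting process, with $t\to\infty$ taken first. The Theorem holds for the lattice model at every separation beyond the Airy scale, for any number of points, and in total variation.

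**Other decorrelation results.** Decoupling of last passage times was studied in [18], and correlations of the log-Gamma polymer in the time direction in [19]. For the KPZ equation at fixed time, Gu and Pu [20] proved that the narrow-wedge covariance behaves as $t/x$ for large $x$. That regime is outside our Theorem, but the decay has the form of the large-argument behavior $\psi'(d)\sim1/d$.

**The replica Bethe Ansatz.** The following remark is heuristic and is not used in the proofs. In the language of [1], consider two strings of lengths $m,m'$ whose centers differ by $D$. The product of their two-body amplitudes is

$$
\frac{\Gamma(D+\frac{m+m'}2)\,\Gamma(D-\frac{m+m'}2)}{\Gamma(D+\frac{m-m'}2)\,\Gamma(D-\frac{m-m'}2)}=1+mm'\,\psi'(D)+\cdots .
$$

Placing each string at its saddle point and letting $m,m'\to0$ suggests (17).

**Methods.** The change of variables in Section 4 is the intertwining that also underlies the joint law of Busemann functions [21]. Comparison with stationary solutions, as in Appendix C, follows [22, 23]. The exit estimate of Appendix B is the argument of Emrah, Janjigian and Seppäläinen [24], extended to polymers in [25], and the dyadic chaining follows [26]. Log-concavity was used for related zero-temperature models in [27].

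## 8. Conclusion

We have extended the Tracy-Widom law at a fixed endpoint to the joint law at several endpoints, with its first correction to independence, for all separations much larger than $t^{2/3}$. The correction involves only pairs of endpoints. Apart from the fluctuation scales, it depends on them only through the differences of the saddle points of [1].

Several questions remain open. We have no rate for the remainder in (15), and the exponent $1/7$ in (12) is not expected to be optimal. We have not treated endpoints that approach the boundary of the light cone, or a number of endpoints that grows with $t$. The string amplitude of Section 7 suggests that the higher corrections involve higher polygamma functions.

## Appendix A. Log-concavity and total positivity

We use the geometric RSK correspondence for polygonal arrays [9] (see also [28]) on the triangle $\Lambda_{t+1}$. It is a bijection $w\mapsto\tau$ of positive arrays with the following properties.

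1. It preserves the measure $\prod_vdw_v/w_v$.
2. For $v\in L_t$, $\tau_v=Z(o\to v)$.
3. The product $\prod_vw_v$ is a Laurent monomial in the $\tau_v$.
4. With $\tau=0$ outside the triangle, $\sum_v1/w_v=1/\tau_o+\sum_v(\tau_{v-e_1}+\tau_{v-e_2})/\tau_v$.

The variables $\theta_v=\ln\tau_v$ therefore have a density proportional to

$$
\exp\Big(\text{linear}-e^{-\theta_o}-\sum_{v,\,e}e^{\theta_{v-e}-\theta_v}\Big),
$$

where the sum runs over the edges of the triangle. The exponent is concave, and its mixed second derivatives are nonnegative. So the density is log-concave and MTP$_2$.

Both properties pass to marginals, by [29] and [13] respectively. The marginals are positive, and an integrable, positive log-concave function is finite and continuous. Rescaling the coordinates proves Lemma 1.

## Appendix B. Wandering estimates

**Exit probabilities.** Consider the rectangle from $o$ to $z=(m+1,n+1)$. Give the ratios on its top side the parameters $\alpha_i-\kappa_1$, and those on its right side the parameters $\beta_j+\kappa_2$. Splitting the paths according to the side they reach first, write

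$$
\mathcal Z(\kappa_1,\kappa_2)=Y(o)/Y(z)=\mathcal Z^{\rm top}(\kappa_1)+\mathcal Z^{\rm right}(\kappa_2).
$$

We couple different parameters by quantiles, so that $\mathcal Z^{\rm top}$ is increasing.

Now $\mathcal Z$ is the product of the ratios $V$ on the right side and the ratios $U$ on the bottom side. Tilting by the first product, raised to the power $\kappa_2-\kappa_1$, makes the solution $\kappa_1$-stationary. The Burke property then gives

$$
\mathbb E\,\mathcal Z(\kappa_1,\kappa_2)^{\kappa_2-\kappa_1}=e^{\Psi(\kappa_2)-\Psi(\kappa_1)},\qquad \Psi(\kappa)=\sum_{i\le m}\ln\Gamma(\alpha_i-\kappa)-\sum_{j\le n}\ln\Gamma(\beta_j+\kappa). \tag{B.1}
$$

Let $0<\theta\le1$ with $k+4\theta<\min\alpha_i$. For the $k$-stationary polymer,

$$
Q(\text{top})\le\frac{\mathcal Z^{\rm top}(k+2\theta)}{\mathcal Z(k+2\theta,k)}\le\frac{\mathcal Z(k+2\theta,k+4\theta)}{\mathcal Z(k+2\theta,k)} .
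$$

We use $Q\le Q^\theta$, the Cauchy-Schwarz inequality and (B.1) to get

$$
\mathbb E\,Q(\text{top})\le e^{\frac12[\Psi(k+4\theta)-2\Psi(k+2\theta)+\Psi(k)]}\le\exp\Big(2\theta^2\max_{[k,k+4\theta]}\Psi''\Big). \tag{B.2}
$$

In the homogeneous model, let $z\in L_r$ lie a distance $h$ above $\mathcal C_k$. By (2),

$$
\Psi''(k)=-h\,\big(\psi'(a-k)+\psi'(a+k)\big),
$$

and $\Psi'''=O(r)$ near $k$. Choosing $\theta=c'h/r$ with $c'$ small gives $\mathbb E\,Q(\text{top})\le e^{-ch^3/r^2}$. A path that passes strictly above $z$ reaches the top side first. Together with the reflected bound, this proves Lemma 2(a) for stationary polymers.

In the model of Section 5.3, the corner $v_0$ lies a distance of order $Dt$ above $\mathcal C_k$. Column $m+1$ adds $\psi'(k'-\kappa)=O(D^{-2})$ to $\Psi''(\kappa)$ for $\kappa\le k+D/2$. This is small compared with $Dt$, because $D^3t\ge cu^3$. So (B.2) with $\theta=c'D$ gives

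$$
\mathbb E\,Q(\text{the path reaches row }n+1\text{ before }z)\le e^{-cD^3t}. \tag{B.3}
$$

**Fixed endpoint.** Let $v\in L_t$ lie on $\mathcal C_k$, and assume $h\le r$, since otherwise the event is empty. Take $\delta=c'h/r$, so that $\mathcal C_{k+\delta}$ is at most $h/2$ above $\mathcal C_k$ at time $r$. At time $t$, it is at least $c\delta t$ above $v$.

By (O1), the $(k+\delta)$-stationary polymer conditioned to end at or above $v$ dominates the polymer ending at $v$. Hence, with $\xi$ measured from $\mathcal C_k$,

$$
Q^v(\xi_r\ge h)\le2Q^{k+\delta}(\xi_r\ge h)+2Q^{k+\delta}(\text{the path ends below }v).
$$

By the stationary case, both terms have mean at most $Ce^{-ch^3/r^2}$. This completes the proof of (a).

**All times.** We may assume that $\delta^3R$ is large. Let $r\ge R/2$ be a power of two, and set

$$
h=\delta r/2,\qquad h_n=h\big(1-\tfrac12(\tfrac78)^n\big).
$$

Let $\mathcal G_n$ be the multiples of $2^{-n}r$ in $[r,2r]$, where times beyond the end of the path are replaced by its final time. Let $E_n$ be the event that $\xi\le h_n$ on $\mathcal G_n$. By (a), $E_0$ fails with averaged probability at most $Ce^{-ch^3/r^2}$.

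Given the path on $\mathcal G_n$, its pieces are polymers with fixed endpoints. On $E_n$, we raise these endpoints to the highest sites with displacement at most $h_n$. By (O1) and (a),

$$
\mathbb E\,Q(E_n\setminus E_{n+1})\le C2^n\exp\big(-c\,4^n(h_{n+1}-h_n)^3/r^2\big)\le C2^n\exp\big(-c\,2^nh^3/r^2\big).
$$

We stop as soon as $2^{-n}r\le h$. The pieces used have length at least $h/2$, which is large, so their directions stay in a compact set. On the last event $E_n$ we have $\xi\le2h=\delta r$ throughout $[r,2r]$. Summing over $n$ and $r$, and adding the reflected bound, proves (b).

**Fluctuations.** Let $z\in L_r$ be the site closest to $\mathcal C_k$, where $k=k_\varphi$ and $r$ is large. Then

$$
\mathbb E\ln\mathcal Z(k,k)=\Psi'(k)=-rc_\varphi+O(1),\qquad \Psi''(k)=O(1).
$$

For $\theta=r^{-1/3}$ we have $\mathcal Z(k,k)^\theta\le\mathcal Z(k,k+\theta)^\theta+\mathcal Z(k-\theta,k)^\theta$. By (B.1), $\mathbb E\exp\{\theta(\ln\mathcal Z-\Psi'(k))\}\le C$, which controls the upper tail. The lower tail is controlled by $\mathcal Z\ge Z^-(o\to z)$ and (4). Moving $z$ a distance $h$ along $L_r$ adds a random walk of $O(h)$ steps. This proves (c).

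## Appendix C. Comparison with a stationary solution

We prove Lemma 3. Put $W=\ell r^{2/3}$ and $\delta=C_1\ell\,r'^{-1/3}$, with $C_1$ a large constant. Let $\mathcal W\subset L_r$ be the sites within distance $W$ of $\mathcal C_k$, with lowest site $y_-$ and highest site $y_+$.

Write $Y^v=Z(\cdot\to v)$. On $L_{r'}$, couple $Y^{k-\delta},Y^k,Y^{k+\delta}$ so that their upward logarithmic steps are ordered. By (O2), these steps are also ordered on $L_r$. Below, a statement holds *typically* if, for each $K$, it holds outside an event of negligible probability.

Let $z_+\in L_{r'}$ lie $3\ell r'^{2/3}$ above $\mathcal C_k$, up to rounding. By Lemma 2(a), the polymer from $y_+$ to $v$ passes above $z_+$ with averaged probability at most $Ce^{-c\ell^3}$. For $C_1$ large, the characteristic of parameter $k+\delta$ from $y_-$ is at least $4\ell r'^{2/3}$ above $\mathcal C_k$ at time $r'$. So the corresponding stationary polymer ends below $z_+$ with the same small probability. By (O1), these two quenched probabilities bound those for all starting points in $\mathcal W$.

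On $L_{r'}$, we now set $Y^v$ to zero above $z_+$ and $Y^{k+\delta}$ to zero below $z_+$. Typically, this changes their values on $\mathcal W$ by factors $1+O(u^{-K})$. The truncated profiles satisfy the hypothesis of (O2). The reflected argument applies to $Y^{k-\delta}$. Hence, typically, for all $y$ below $y'$ in $\mathcal W$,

$$
\ln\frac{Y^{k-\delta}(y')}{Y^{k-\delta}(y)}-O(u^{-K})\le\ln\frac{Y^v(y')}{Y^v(y)}\le\ln\frac{Y^{k+\delta}(y')}{Y^{k+\delta}(y)}+O(u^{-K}).
$$

The increments of $\ln Y^k$ obey the same bounds. We normalize the profiles at the site of $L_r$ closest to $\mathcal C_k$, which affects neither $\Delta_r$ nor $\Delta^{\rm st}_{r,r'}$. Then, typically,

$$
\max_{\mathcal W}|\ln Y^v-\ln Y^k|\le\Xi+O(u^{-K}),\qquad \Xi=\ln\frac{Y^{k+\delta}(y_+)}{Y^{k+\delta}(y_-)}-\ln\frac{Y^{k-\delta}(y_+)}{Y^{k-\delta}(y_-)}\ge0 .
$$

Both $\Delta_r$ and $\Delta^{\rm st}_{r,r'}$ are differences of two sums of the form (8) over $L_r$. By Lemma 2(a), restricting any of these four sums to $\mathcal W$ typically changes its logarithm by $O(u^{-K})$. So, typically,

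$$
|\Delta_r-\Delta^{\rm st}_{r,r'}|\le2\Xi+O(u^{-K}).
$$

The variable $\Xi$ is nonnegative and is the difference of two random walks of $O(W)$ steps. Therefore

$$
\|\Xi\|_1\le CW\delta\le C\ell^2r^{1/3}(r/r')^{1/3},\qquad \|\Xi\|_q\le C_q(W^{1/2}+W\delta)\le C_q\ell^{1/2}r^{1/3}.
$$

By interpolation, $\|\Xi\|_2\le\|\Xi\|_1^{1/3}\|\Xi\|_4^{2/3}\le C\ell\,r^{1/3}(r/r')^{1/9}$.

It remains to treat the exceptional events. Lemma 2(c) gives $\|\Delta^{\rm st}_{r,r'}\|_q\le C_qr^{1/3}$, and (4) gives $\|\Delta_r\|_q\le C_qt^{1/3}\le C_q\,u\,r^{1/3}$. By Hölder's inequality, these events contribute $r^{1/3}$ times a negligible quantity. Since $r/r'\ge cu^{-3}$, both bounds of Lemma 3 follow.

## Appendix D. Convergence in total variation

We keep the notation of Section 6.2 and put $n=p-1$. Choose products $H_\pm$ of functions in $\mathcal T$, with values in $[0,1]$, such that:

- $H_+$ is increasing, vanishes outside $[0,\infty)^n$ and equals $1$ on $[1,\infty)^n$;
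- $H_-(z)=H_+(-z)$.

Let $y>0$, $\pi=\pi_0$ and $\phi=\pi_y/\pi_0$. Then $\pi$ is MTP$_2$ and $\phi$ is increasing. For $z\in\mathbb R^n$ and $z'\in[1,2]^n$,

$$
(\phi(z)-\phi(0))_+\,\pi(z)\pi(z')\le\big(\phi(z\vee z')-\phi(0)\big)\,\pi(z\vee z')\,\pi(z\wedge z').
$$

On each of $2^n$ regions, the map $(z,z')\mapsto(z\vee z',z\wedge z')$ is a permutation of coordinates. Also $z\vee z'\in[1,\infty)^n$. Integration therefore gives

$$
\pi([1,2]^n)\int(\phi-\phi(0))_+\pi\le2^n\int H_+(\phi-\phi(0))\,\pi\le2^n\Big(\frac{\int H_+\pi_y}{\int H_+\pi_0}-\phi(0)\Big).
$$

The reflected argument gives

$$
\pi([-2,-1]^n)\int(\phi(0)-\phi)_+\pi\le2^n\Big(\phi(0)-\frac{\int H_-\pi_y}{\int H_-\pi_0}\Big).
$$

The masses of the two cubes and the two denominators are bounded below, since $\pi_0\to\mathbf f$. We add the two inequalities, so that $\phi(0)$ cancels, and use $\int|\phi-1|\pi\le2\int|\phi-\phi(0)|\pi$. The result is

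$$
\varepsilon^{-1}\|\pi_y-\pi_0\|_{L^1}\le C\sum_\pm\big|m_{H_\pm}(y)-m_{H_\pm}(0)\big|. \tag{D.1}
$$

For $y<0$, the same proof applies to $-\phi$.

Each difference on the right of (D.1) has a constant sign on each half-line. By (14), for every $K\ge0$,

$$
\limsup\ \varepsilon^{-1}\int_{|y|>K}\|\pi_y-\pi_0\|_{L^1}\,\rho_p(y)\,dy\le C\int_{|y|>K}|g(y)-g(0)|\,f(y)\,dy .
$$

The right side is finite and tends to zero as $K\to\infty$. Taking $K=0$ shows that $\|\bar\rho-\pi_0\|_{L^1}=O(\varepsilon)$. Hence $\varepsilon^{-1}|\rho-\bar\rho\rho_p|$ has bounded total mass, and its mass on $\{|s_p|>K\}$ is asymptotically small for large $K$.

By induction on $p$, $\|\bar\rho-\prod_{i<p}\rho_i\|_{L^1}=O(\varepsilon)$. The mass of $\varepsilon^{-1}|\rho-\prod_i\rho_i|$ on $\{|s_p|>K\}$ is therefore also small for large $K$. Any coordinate can play the role of the last one, which proves tightness.

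## References

[1] T. Thiery and P. Le Doussal, *Log-Gamma directed polymer with fixed endpoints via the replica Bethe Ansatz*, J. Stat. Mech. (2014) P10018, arXiv:1406.5963.

[2] T. Seppäläinen, Ann. Probab. **40**, 19 (2012).

[3] I. Corwin, N. O'Connell, T. Seppäläinen and N. Zygouras, Duke Math. J. **163**, 513 (2014).

[4] A. Borodin, I. Corwin and D. Remenik, Comm. Math. Phys. **324**, 215 (2013).

[5] A. Krishnan and J. Quastel, Ann. Appl. Probab. **28**, 3736 (2018).

[6] G. Barraquand, I. Corwin and E. Dimitrov, *Fluctuations of the log-gamma polymer free energy with general parameters and slopes*, Probab. Theory Relat. Fields **181**, 113 (2021), arXiv:2012.12316.

[7] A. Aggarwal and J. Huang, *Strong characterization for the Airy line ensemble*, arXiv:2308.11908.

[8] X. Zhang, *Convergence from the log-gamma polymer to the directed landscape*, arXiv:2505.05685.

[9] V.-L. Nguyen and N. Zygouras, *Variants of geometric RSK, geometric PNG and the multipoint distribution of the log-gamma polymer*, Int. Math. Res. Not. (2017) 4732.

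[10] M. Cule and R. Samworth, Electron. J. Stat. **4**, 254 (2010).

[11] M. Noumi and Y. Yamada, Adv. Stud. Pure Math. **40**, 371 (2004).

[12] M. Balázs, E. Cator and T. Seppäläinen, Electron. J. Probab. **11**, 1094 (2006).

[13] S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).

[14] M. Prähofer and H. Spohn, J. Stat. Phys. **108**, 1071 (2002).

[15] M. Adler and P. van Moerbeke, Ann. Probab. **33**, 1326 (2005).

[16] H. Widom, *On asymptotics for the Airy process*, J. Stat. Phys. **115**, 1129 (2004).

[17] G. Shinault and C. A. Tracy, *Asymptotics for the covariance of the Airy$_2$ process*, arXiv:1011.6616.

[18] P. Nejjar, *Transition to shocks in TASEP and decoupling of last passage times*, arXiv:1705.08836.

[19] R. Basu, T. Seppäläinen and X. Shen, *Temporal correlation in the inverse-gamma polymer*, Comm. Math. Phys. **405** (2024).

[20] Y. Gu and F. Pu, *Spatial decorrelation of KPZ from narrow wedge*, arXiv:2506.23065.

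[21] E. Bates, W.-T. Fan and T. Seppäläinen, *Intertwining the Busemann process of the directed polymer model*, arXiv:2307.10531.

[22] N. Georgiou, F. Rassoul-Agha, T. Seppäläinen and A. Yilmaz, Ann. Probab. **43**, 2282 (2015).

[23] M. Balázs, O. Busani and T. Seppäläinen, Probab. Theory Relat. Fields **180**, 113 (2021).

[24] E. Emrah, C. Janjigian and T. Seppäläinen, *Right-tail moderate deviations in the exponential last-passage percolation*, arXiv:2004.04285.

[25] B. Landon and P. Sosoe, *Upper tail bounds for stationary KPZ models*, Comm. Math. Phys. **401**, 1311 (2023).

[26] R. Basu, V. Sidoravicius and A. Sly, arXiv:1408.3464.

[27] J. Baslingker, M. Krishnapur and M. Madiman, *Log-concavity in one-dimensional Coulomb gases and related ensembles*, arXiv:2412.15116.

[28] E. Bisi and N. Zygouras, *Point-to-line polymers and orthogonal Whittaker functions*, arXiv:1703.07337.

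[29] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
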